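\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\sO}{\widetilde O}
\DeclareMathOperator{\Res}{Res}

\title{Certified numerical lifting for the topology of\\ real algebraic surfaces and space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real algebraic surface or curve in $\R^3$, with arbitrary
singularities, defined by integer polynomials of degree $d$ and bitsize $\tau$.
We give a deterministic algorithm that triangulates $V$, together with its
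embedding in space, in $\sO(d^{12}+d^{11}\tau)$ bit operations. This equals the
best known bound for the plane curve that arises from projecting $V$. For space
curves the previous bound was $\sO(d^{18}+d^{17}\tau)$. For surfaces, Kerber and
Sagraloff asked whether $\sO(d^{18}\tau^2)$ could be achieved. The difficulty is
to decide which sheets of $V$ meet above a singular point of the projection. We
show that the distances between distinct roots in such a fiber are controlled by
the distances between roots one dimension lower. Every equality test can then be
made numerically, at a precision that is known in advance and small on average.
In any fixed dimension $n$, the method triangulates semi-algebraic sets in
$\sO(d^{3\cdot2^{n-1}-1}(d+\tau))$ bit operations.

\medskip\noindent
\textbf{Keywords:} topology of algebraic surfaces, space curves, discriminant,
subresultant, cylindrical decomposition, bit complexity.
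\end{abstract}

\section{Introduction}

Given polynomials with integer coefficients, computing the topology of their real
zero set means producing a piecewise-linear complex that an isotopy of the ambient
space carries onto this set. For a space curve, the complex must record the
singular points and the way the branches are knotted. For a surface, it must also
record the curves of self-intersection and the parts of lower dimension.

For a plane curve of degree $d$ and bitsize $\tau$, the best published bound is
$\sO(d^6+d^5\tau)$ bit operations, where $\sO$ omits polylogarithmic factors. The
projection of a space curve and the apparent contour of a surface are plane curves
of degree about $d^2$ and bitsize about $d\tau$. Their topology thus costs
$\sO(d^{12}+d^{11}\tau)$. Returning from the plane to space has been much more
expensive, because it calls for exact tests on polynomials whose coefficients are
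algebraic numbers of large degree.

A cylindrical algorithm has three steps.
\begin{enumerate}
\itemsep1pt
\item Eliminate the variables one by one, and solve the last univariate polynomial.
\item Lift the solutions: find the distinct roots in a fiber above each cell.
\item Find how the roots above a cell merge above its boundary, and build the complex.
\end{enumerate}
We show that the last two steps can be done within the known bound for the first.

\paragraph{Contribution and overview.}
Our result needs no assumption of smoothness, reducedness or generic position. In
its statement, $\|F\|$ is the sum of the absolute values of the coefficients of $F$.

\begin{Theorem}\label{th:main}
Fix $n\ge2$. Let $F_1,\dots,F_s\in\Z[x_1,\dots,x_n]$ be nonconstant, with
$\sum\deg F_i\le d$ and $\sum\log\|F_i\|\le\tau$. A deterministic algorithm
computes, in
\[
\sO\bigl(d^{\,3\cdot 2^{n-1}-1}(d+\tau)\bigr)
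\]
bit operations, a simplicial complex $K$ in $\R^n$ with rational vertices and
$O(d^{2^n-1})$ simplices, and a sign vector for each open simplex, with the
following property. Some homeomorphism of $\R^n$, isotopic to the identity, maps
$|K|$ onto the closed unit ball, and $(F_1,\dots,F_s)$ has the computed signs on
the image of each open simplex.
\end{Theorem}

The ball is no restriction. The map $\psi(x)=x/(1-\sum x_j^2)$ is a homeomorphism
from the open ball onto $\R^n$, and the theorem applies to the polynomials
$(1-\sum x_j^2)^{\deg F_i}F_i\circ\psi$. If a set $V$ is compact, then
$\psi^{-1}(V)$ is ambient isotopic to $V$. For $n=3$ we obtain the following.

\begin{Corollary}\label{cor:space}
Let $V\subset\R^3$ be the zero set of one or two integer polynomials of degree at
most $d$ and bitsize at most $\tau$. A triangulation of a closed ball, whose
interior is identified with $\R^3$ and in which $V$ is a union of open simplices,
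can be computed deterministically in $\sO(d^{12}+d^{11}\tau)$ bit operations. If
$V$ is compact, these simplices form a complex ambient isotopic to $V$.
\end{Corollary}

The central statement of Section~\ref{sec:separation} is Theorem~\ref{th:gap}. It
bounds the separation of the roots in a fiber by quantities that are already known
when the fiber is reached. Lemma~\ref{lem:amortize} bounds these quantities on
average, and Lemma~\ref{lem:solve} solves a fiber numerically, after removing its
multiple roots with a subresultant.

Sections~\ref{sec:cells} and~\ref{sec:adjacency} use these tools to compute the
cells and their adjacencies. Section~\ref{sec:triangulation} builds the complex
and proves Theorem~\ref{th:main} with Algorithm~\ref{algo:main}. The result is a
worst-case upper bound: we report no implementation and do not claim that the
exponent is optimal.

\paragraph{Notations.}
Logarithms are in base $2$, with $\log^+x=\max(0,\log x)$ and
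$\log^-x=\max(0,-\log x)$. All implied constants are effective and depend only on
$n$. We assume $d\ge2$ and set
\[
h=\log d+\tau/d,\qquad D_k=d^{\,2^{n-k}}\quad(0\le k\le n).
\]
Thus $D_{k-1}=D_k^2$ and $D_1\cdots D_k=D_0/D_k$, and the bound to be proved is
$\sO(D_1^3h)$. A point $v\in\C^k$ is said to have \emph{level} $k$. We denote its
maximum norm by $|v|$ and put
\[
S(v)=D_k\,(h+\log^+|v|).
\]
There is one point of level $0$, of norm $0$.

For $q=a\prod_{i=1}^m(z-z_i)$ with $|a|\ge1$, let
\[
\Lambda(q)=\sum_{(i,j):\ z_i\ne z_j}\log^-|z_i-z_j|,
\qquad \sigma(q)=m^2+2m\log\|q\|.
\]
Landau's inequality $|a|\prod_i\max(1,|z_i|)\le\|q\|$ gives
\begin{equation}\label{eq:landau}
|a|^{2m}\prod_{(i,j)}\max(1,|z_i-z_j|)\le2^{\sigma(q)}.
\end{equation}

\paragraph{Previous and related work.}
Cylindrical decomposition is due to Collins \cite{Col}. Its use for topology goes
back to Schwartz and Sharir \cite{SS}, and it yields triangulations with complexity
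$d^{2^{O(n)}}$ \cite{BPR}. The bound $\sO(d^6+d^5\tau)$ for plane curves was
obtained in expectation in \cite{MSW} and deterministically in \cite{KoS,DDRRS}.
For $n=2$, Theorem~\ref{th:main} only recovers it.

Algorithms for space curves lift one or two plane projections, see for instance
\cite{DMR}. Jin and Cheng \cite{JC} proved the bound $\sO(d^{20}+d^{19}\tau)$. Cheng,
Jin, Pouget, Wen and Zhang \cite{CJPWZ} lowered it to $\sO(d^{18}+d^{17}\tau)$,
which is the best bound we know of. Complete algorithms for singular surfaces are
given in \cite{ACM,AMT,BKS}. In the conclusion of \cite{KeS}, Kerber and Sagraloff
asked whether a surface can be triangulated in $\sO(d^{18}\tau^2)$ bit operations,
a target suggested by their bound for its projected silhouette. We are not aware
of an earlier answer. Corollary~\ref{cor:space} gives a positive one, also when the
target is replaced by the present bound for the silhouette.

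Several of our ingredients have precedents. That discriminants suffice for the
projection is a principle of Zariski \cite{Zar} and McCallum \cite{McC}; we prove
the form that we need. Numerical lifting, with exact computation as a fallback, is
used in \cite{Str}. In \cite{MSW,KoS}, the number of distinct roots in a fiber is
computed symbolically and then handed to a numerical solver. Amortized separation
bounds with multiplicities appear in \cite{KeS,KoS,DDRRS}, and the last of these
papers uses the product of the nonzero root differences as a generalized
discriminant. Lemma~\ref{lem:amortize} extends such bounds to triangular systems.
Reading adjacencies in small boxes is also classical \cite{ACM,BKS}. What we add is
Theorem~\ref{th:gap}, which removes all symbolic computation from the fibers, and a
choice of boxes whose cost is covered by the same amortized bound.

\section{Discriminant based separation}\label{sec:separation}

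The input of this section is $P_n=(\sum x_j^2-1)F_1\cdots F_s$. Our goal is to
solve the fibers of a cylindrical decomposition from approximations of their base
points. Section~\ref{sec:projection} constructs the projection polynomials.
Sections~\ref{sec:gap} and~\ref{sec:amortize} bound the precision required for one
fiber and for all of them, and Section~\ref{sec:solve} describes the solver.

\subsection{Projection via root differences}\label{sec:projection}

A nonconstant polynomial in $x_1,\dots,x_k$ is \emph{regular} if its degree in
$x_k$ is its total degree. Its leading coefficient in $x_k$ is then a constant, and
its nonconstant factors are regular. Let $Q(x,z)$ be regular of degree $m$, with
leading coefficient $a$ and roots $z_1,\dots,z_m$ in its last variable $z$.
Lagrange's equation of differences is
\[
E_Q(x,t)=\Res_z\bigl(Q(x,z),Q(x,z+t)\bigr)=a^{2m}\prod_{(i,j)}(t+z_i-z_j).
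\]
Let $\Delta(Q)\,t^\nu$ be its nonzero term of lowest degree in $t$. Then
$\Delta(Q)(x)\ne0$ if and only if exactly $\nu$ pairs satisfy $z_i=z_j$ at $x$. In
this case
\begin{equation}\label{eq:delta}
\Delta(Q)(x)=a^{2m}\prod_{(i,j):\ z_i\ne z_j}(z_i-z_j).
\end{equation}
The splitting of a multiple root would decrease the number of equal pairs. Hence,
over $\{\Delta(Q)\neq0\}$, the distinct roots are locally holomorphic, have locally
constant multiplicities, and form an unramified covering.

\begin{Lemma}\label{lem:project}
In $\sO(D_1^3h)$ bit operations, one can compute a unipotent linear change of
coordinates and, in the new coordinates, polynomials $P_k,Q_k\in\Z[x_1,\dots,x_k]$
for $1\le k\le n$ such that:
\begin{itemize}
\item[$(A_1)$] $P_k$ is regular and $Q_k=P_k\,\partial P_k/\partial x_k$;
\item[$(A_2)$] $P_k=\Delta(Q_{k+1})$ for $k<n$;
\item[$(A_3)$] $P_k$ and $Q_k$ have degree $O(D_k)$ and norm $2^{O(D_kh)}$.
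\end{itemize}
\end{Lemma}

\begin{proof}
We proceed from $k=n$ downward. Given $P_k$, choose integers
$c_1,\dots,c_{k-1}\in[0,\deg P_k]$, one at a time, such that the form of highest
degree of $P_k$ does not vanish at $(c_1,\dots,c_{k-1},1)$. Substitute
$x_j+c_jx_k$ for $x_j$, $j<k$, in all the polynomials at hand. This makes $P_k$
regular and preserves $(A_1)$ and $(A_2)$ at higher levels. Then form $Q_k$ and, if
$k>1$, $P_{k-1}$.

No $P_k$ is constant. Indeed $P_n$ is divisible by the equation of an ellipsoid.
If $P_{k+1}$ is divisible by such an equation $G$, the covering property shows that
$P_k$ is divisible by the discriminant of $G$, which defines an ellipsoid in $\R^k$.
The Sylvester determinant gives $\deg E_Q\le m^2$ and
$\|E_Q\|\le2^{m^2}\|Q\|^{2m}$, and $(A_3)$ follows.

To compute $E_{Q_{k+1}}$, use $O(D_kh)$ primes of logarithmic bitsize that exceed
$m^2$ and do not divide $a$. Modulo each prime, specialize $x_1,\dots,x_k$ on a grid
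of $(m^2+1)^k$ points. Each specialization of $E_{Q_{k+1}}$ is a composed sum of two
polynomials of degree $m$. It costs $\sO(m^2)$ field operations when the
characteristic exceeds $m^2$ \cite{BFSS}. With fast evaluation, interpolation and
Chinese remaindering, the total is $\sO(D_k^{k+2}h)$. The choice of the $c_j$ and
the substitutions in polynomials of level $k$ fit in the same bound. Finally
$D_k^{k+2}\le D_1^3$, because $k+2\le3\cdot2^{k-1}$.
\end{proof}

We work in these coordinates from now on. Let $m_k=\deg Q_k$. For a point $u$ of
level $k-1$, write $q_u=Q_k(u,\cdot)$ and $\Lambda(u)=\Lambda(q_u)$. The leading
coefficient of $q_u$ is a nonzero integer independent of $u$, and
$\sigma(q_u)=O(S(u))$. The coefficient of $x_k^{m_k-j}$ in $Q_k$ has degree at most
$j$, so every root $\zeta$ of $q_u$ satisfies
\begin{equation}\label{eq:rootsize}
\log^+|\zeta|\le\log^+|u|+O(D_kh).
\end{equation}

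\subsection{Separation in one fiber}\label{sec:gap}

Let $v=(u,y)$ have level $k\ge1$, and let $y_1,\dots,y_{m_k}$ be the roots of $q_u$,
repeated with multiplicity. Denote by $\mu(v)\ge0$ the multiplicity of $y$ as a
root of $q_u$. Let $\rho(v)$ be the minimum of $1$ and of the nonzero distances
$|y-y_j|$. We set
\[
\kappa(v)=\mu(v)\log\frac1{\rho(v)}+\sum_{y_j\ne y}\log^-|y-y_j|,
\qquad
\lambda(v)=\mu(v)\sum_{y_j\ne y}\log^-|y-y_j|.
\]
The sum of $\lambda(u,y)$ over the distinct roots $y$ of $q_u$ is $\Lambda(u)$.
When $y$ is a root,
\begin{equation}\label{eq:kappa}
\mu(v)\log\frac1{\rho(v)}\le\lambda(v)
\qquad\text{and}\qquad
\kappa(v)\le2\lambda(v)\le2\Lambda(u).
\end{equation}
If $G$ is an integer polynomial dividing $Q_k$, then factoring $G(u,\cdot)$ shows
that
\begin{equation}\label{eq:sign}
G(v)=0\qquad\text{or}\qquad|G(v)|\ge2^{-\kappa(v)}.
\end{equation}

The number $\kappa(v)$ is read in the fiber that contains $v$. The next theorem
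says that it also controls the fiber above $v$, however singular that fiber is.

\begin{Theorem}\label{th:gap}
Every point $v$ of level $k$, $1\le k<n$, satisfies
$\Lambda(v)\le\kappa(v)+O(S(v))$.
\end{Theorem}

The proof rests on the following lemma: sheets that are apart above the center of a
disc stay apart above the whole disc.

\begin{Lemma}\label{lem:disc}
Let $v=(u,y)$ have level $k$, $1\le k<n$. Let $\D$ be a closed disc centered at $y$
in which $P_k(u,\cdot)$ has no zero, except possibly $y$. Then, for $t\in\D$,
\[
Q_{k+1}(u,t,z)=a\prod_\zeta W_\zeta(t,z),
\]
where $\zeta$ runs over the distinct roots of $q_v$, each $W_\zeta$ is monic in $z$
with coefficients holomorphic near $\D$, and $W_\zeta(y,z)$ is a power of $z-\zeta$.
For $\zeta\ne\zeta'$, the function $\Res_z(W_\zeta,W_{\zeta'})$ has no zero in $\D$.
\end{Lemma}

\begin{proof}
By $(A_2)$, the distinct roots of $Q_{k+1}(u,t,\cdot)$ form a covering of
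$\D\setminus\{y\}$. A connected component of this covering stays connected over
every smaller punctured disc. By continuity of the roots, it therefore tends to a
single root of $q_v$ as $t\to y$. Let $W_\zeta$ be the monic polynomial whose roots,
with their multiplicities, are those of the components tending to $\zeta$. Its
coefficients are single-valued, holomorphic and bounded, so they extend to $y$.
Two different factors have no common root for $t\ne y$ because the components are
disjoint, and none for $t=y$ because $\zeta\ne\zeta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Apply Lemma~\ref{lem:disc} to the disc of radius $\rho(v)/2$. For $t\in\partial\D$
and $y_j\ne y$, we have $|t-y_j|\ge|y-y_j|/2$. The polynomial $P_k(u,\cdot)$ divides
$q_u$ and its leading coefficient is a nonzero integer. Hence
\[
|P_k(u,t)|\ge2^{-m_k-\kappa(v)}\qquad(t\in\partial\D).
\]
Let $H(t)$ be the product of $\Res_z(W_\zeta,W_{\zeta'})$ over the ordered pairs
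$\zeta\ne\zeta'$. For $t\in\partial\D$, this is the part of the
product~\eqref{eq:delta} in which the two roots belong to different factors. The
rest of~\eqref{eq:delta} is at most $2^{O(S(v))}$ in modulus by~\eqref{eq:landau}.
Thus
\[
|H(t)|\ge2^{-\kappa(v)-O(S(v))}\qquad(t\in\partial\D).
\]
Since $H$ is holomorphic and has no zero in $\D$, the minimum principle gives the
same bound at $t=y$. Now $H(y)$ is the product of all the nonzero differences
$z_i-z_j$ of roots of $q_v$. Using~\eqref{eq:landau} again,
\[
\Lambda(v)=-\log|H(y)|+\sum_{(i,j)}\log^+|z_i-z_j|\le\kappa(v)+O(S(v)).\qedhere
\]
\end{proof}

\subsection{Separation on average}\label{sec:amortize}

Let $Z_k\subset\C^k$ be the finite set of solutions of $Q_1=\dots=Q_k=0$. The
\emph{weight} of a solution is defined by $w(u,y)=w(u)\,\mu(u,y)$, with weight $1$
at level $0$.

\begin{Lemma}\label{lem:amortize}
For $0\le k<n$, we have
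$\ \sum_{v\in Z_k}w(v)\bigl(\Lambda(v)+S(v)\bigr)=O(D_0h)$.
\end{Lemma}

\begin{proof}
The weights in $Z_k$ add up to $m_1\cdots m_k=O(D_0/D_k)$. Let $p$ run over the
primes and $\infty$, and extend each absolute value $|\cdot|_p$ to $\overline\Q$.
Put
\[
T_k=\sum_p\ \sum_{v\in Z_k}w(v)\log^+|v|_p .
\]
Let $a_k$ be the leading coefficient of $Q_k$. For $u\in Z_{k-1}$, Landau's
inequality and Gauss's lemma give
\[
\sum_y\mu(u,y)\log^+|y|_p\le m_k\log^+|u|_p+e_p,
\]
where $e_\infty=\log\|Q_k\|$ and $e_p=-\log|a_k|_p$ for $p$ prime. Since
$\sum_pe_p\le2\log\|Q_k\|$, we get
\[
T_k\le2m_kT_{k-1}+2m_1\cdots m_{k-1}\log\|Q_k\|.
\]
By induction $T_k=O(hD_0/D_k)$ for all $k\le n$. This proves the bound on
$\sum w(v)S(v)$.

Let $H_v$ be the product of the nonzero root differences of $q_v$. The number
$\Pi=\prod_{v\in Z_k}H_v^{w(v)}$ is nonzero and Galois invariant, hence rational.
For $p$ prime, $|z_i-z_j|_p\le\max(1,|z_i|_p)\max(1,|z_j|_p)$. So the logarithm of
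the denominator of $\Pi$ is at most $2m_{k+1}T_{k+1}=O(D_0h)$, and
$-\log|\Pi|\le O(D_0h)$. We conclude with the inequality
$\Lambda(v)\le-\log|H_v|+O(S(v))$, which follows from~\eqref{eq:landau}.
\end{proof}

\subsection{Certified numerical solving of a fiber}\label{sec:solve}

We use three published results.
\begin{itemize}
\item[$(R_1)$] For two integer polynomials of degree at most $m$ and bitsize $b$,
all the principal subresultant coefficients, and any one subresultant polynomial,
can be computed in $\sO(m^2b)$ bit operations \cite{LR,Rei}.
\item[$(R_2)$] Let $f$ have degree $m$, leading coefficient $a$ and all its roots in
the unit disc, and let $b\ge m\log m$. Numbers $\tilde z_i$ with
$\|f-a\prod(z-\tilde z_i)\|\le2^{-b}\|f\|$ can be computed in $\sO(mb)$ bit
operations \cite{Pan}.
\item[$(R_3)$] For an integer polynomial of degree $m$ and bitsize $b$, the distinct
complex roots can be isolated, with their multiplicities, and approximated within
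$2^{-L}$ in $\sO(m^3+m^2b+mL)$ bit operations \cite{MSW}.
\end{itemize}
A root of multiplicity $\mu$ normally requires $\mu$ times more bits in the
coefficients than in the result. The next lemma avoids this loss.

\begin{Lemma}\label{lem:solve}
Let $q\in\R[z]$ have degree $m\ge2$ and a known nonzero integer leading coefficient
$a$. Let an integer $L\ge\Lambda(q)+\sigma(q)$ be given. From $O(L)$ bits of each
coefficient, one can compute in $\sO(m^2L)$ bit operations the distinct roots of $q$
within $2^{-L}$, find their multiplicities, and decide which of them are real.
\end{Lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_e$ be the distinct roots and $\mu_1,\dots,\mu_e$ their
multiplicities. The principal subresultant coefficients of $q$ and $q'$ of index
less than $m-e$ vanish. The one of index $m-e$ equals
\[
\pm\,a^{2e-1}\mu_1\cdots\mu_e\prod_{i<j}(\zeta_i-\zeta_j)^2,
\]
and the subresultant polynomial of that index is proportional to the monic gcd $g$
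of $q$ and $q'$ \cite[Chapters 4 and 8]{BPR}. The displayed number has modulus at
least $2^{-L}$.

Round the coefficients of $q$ within $2^{-cL}$, for a large constant $c$, and apply
$(R_1)$ to the rounded polynomial and its derivative. Subresultant coefficients are
minors of order less than $2m$ with entries bounded by $m\|q\|$, so the error is
multiplied by $2^{O(L)}$. We can therefore recognize the first nonzero principal
coefficient. This gives $e$, and it gives $g$ within $2^{-cL+O(L)}$.

Next compute $f=q/g$ and $f_1=q'/g$ by long division in fixed-point arithmetic.
This takes $O(m^2)$ operations. Since $g$ is monic and $\|g\|\le2^m\|q\|$, the error
is again multiplied by $2^{O(L)}$. Rescale the variable by a power of $2$ between
$4\|q\|$ and $16\|q\|$, and apply $(R_2)$ to $f$. The rescaling costs another factor
$2^{O(L)}$.

The roots of $f$ are the $\zeta_i$, and they are simple and at least $2^{-L}$
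apart. On the circle of radius $\varepsilon=2^{-cL/2}$ around $\zeta_i$, we have
$|f|\ge\varepsilon\,2^{-m-L}$, while the computed product of linear factors differs
from $f$ by at most $2^{-cL+O(L)}$. For $c$ large, Rouch\'e's theorem places exactly
one computed root inside each circle. A nonreal root has imaginary part at least
$2^{-L-1}$ in modulus, which decides reality. Finally
$\mu_i=f_1(\zeta_i)/f'(\zeta_i)$ with $|f'(\zeta_i)|\ge2^{-L}$, so $\mu_i$ is
obtained by rounding.
\end{proof}

\section{Cells and their samples}\label{sec:cells}

We first check that the polynomials $P_k$ define a cylindrical decomposition whose
cells have well-behaved closures. We then compute a point in each cell.

\subsection{Cells}

The only cell of level $0$ is $\R^0$. Above a cell $C$ of level $k<n$, the theorem
below shows that the real roots of $P_{k+1}$ are continuous functions
$\xi_1<\dots<\xi_e$ on $C$. The cells of level $k+1$ above $C$ are their graphs,
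called \emph{sections}, and the regions between consecutive graphs, called
\emph{sectors}. Unbounded regions are not counted as cells.

\begin{Theorem}\label{th:cells}
Let $C$ be a cell of level $k<n$.
\begin{enumerate}
\item[i.] The number of distinct complex roots of $q_v$ is constant for $v\in C$.
The real roots of $P_{k+1}(v,\cdot)$ form continuous functions $\xi_1<\dots<\xi_e$.
\item[ii.] Each $\xi_i$ extends continuously to $\overline C$, and its restriction
to a cell contained in $\overline C$ is a section above that cell. The closure of
every cell above $C$ is a union of cells.
\end{enumerate}
\end{Theorem}

We prove both parts by induction on $k$, the case $k=0$ being clear.

\paragraph{Proof of i.}
If $C$ is a sector, then $P_k$ does not vanish on it and the covering property
gives the first claim. Let $C$ be the graph of $\xi$ over a cell $C'$, and let
$u_0\in C'$. By induction there is $r>0$ such that, for $u\in C'$ near $u_0$, the
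only root of $P_k(u,\cdot)$ in the disc $\D_u$ of center $\xi(u)$ and radius $r$ is
$\xi(u)$. Join two such points $u_1,u_2$ by a path of such points. Along the path,
the distinct roots of $Q_{k+1}$ above the circles $\partial\D_u$ form a continuous
family of coverings.

Lemma~\ref{lem:disc} at $u_1$ partitions the components of the covering of
$\partial\D_{u_1}$, with one part for each distinct root above $(u_1,\xi(u_1))$.
Carry this partition to $u_2$. Each component above $\partial\D_{u_2}$ bounds one
component above the punctured disc. As in the proof of Lemma~\ref{lem:disc}, the
partition therefore defines a holomorphic factorization above $\D_{u_2}$.

The resultant of two factors has winding number $0$ along $\partial\D_{u_1}$, hence
also along $\partial\D_{u_2}$. So it has no zero in $\D_{u_2}$, and the factors have
no common root above the center. There are thus at least as many distinct roots
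above $(u_2,\xi(u_2))$ as above $(u_1,\xi(u_1))$. By symmetry the number is locally
constant, and $C$ is connected.

It follows that the distinct roots of $q_v$ move continuously and never split.
Being real, and being a root of $P_{k+1}$, are then locally constant properties of
each of them. This gives the second claim. \qed

\paragraph{Proof of ii.}
We add to the induction the following property: each point $v\in\overline C$ has
arbitrarily small neighborhoods $U$ with $U\cap C$ connected. For $U$ small, the
roots of $P_{k+1}$ above $U$ lie in small disjoint discs around the roots above
$v$. The connected set $\xi_i(U\cap C)$ lies in one of them. Hence $\xi_i$ has a
limit at $v$, and it extends continuously. On a cell contained in $\overline C$,
the extension is a continuous real root, so it is a section by part~i.

The closure of a section is the graph of the extended function. The closure of a
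sector is the closed region between two such graphs. Both are unions of cells. At a
point $(v,y)$ of either closure, take a small open interval $J$ around $y$ and then
a small $U$. The part of the cell in $U\times J$ lies over the connected set
$U\cap C$, with fibers that are points or nonempty intervals varying continuously.
It is connected, which completes the induction. \qed

\medskip
Since $P_n$ is a multiple of each $F_i$, the $F_i$ have constant signs on the cells
of level $n$. On a section this holds because the roots do not split. The unit ball
of the original coordinates is a union of cells: it is bounded, its equation divides
$P_n$, and the equations of its projections divide the $P_k$.

\subsection{Samples}

A \emph{sample} of level $k$ is a real point of $Z_k$. Every cell contains a
sample. Indeed, by Rolle's theorem, a root of $\partial P_k/\partial x_k$ lies
between any two consecutive real roots of $P_k$. We group the samples by their first
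coordinate $\alpha$, a real root of $Q_1$, and we set
\[
A_\alpha=\lambda(\alpha)+S(\alpha).
\]

\begin{Lemma}\label{lem:samples}
Given an integer $L\ge A_\alpha$ and $O(L)$ bits of $\alpha$, one can compute in
$\sO(D_1L)$ bit operations all the samples above $\alpha$ within $2^{-L}$. One also
obtains their weights, the cells containing them, the numbers $\Lambda(v)+S(v)$
within a factor $2$ below level $n$, and the signs of the $F_i$ at level $n$.
\end{Lemma}

\begin{proof}
Let $v$ be a sample above $\alpha$. If its level is at least $2$,
then~\eqref{eq:rootsize} gives $\log^+|v|\le\log^+|\alpha|+O(D_2h)$. Since
$D_2^2=D_1$, we have $S(v)=O(S(\alpha))$ in all cases. At level $1$ we have
$\kappa(\alpha)\le2\lambda(\alpha)$. Applying Theorem~\ref{th:gap}
and~\eqref{eq:kappa} in turn, we find that $\kappa(v)$ and $\Lambda(v)$ are
$O(A_\alpha)$ at every level where they are defined.

So Lemma~\ref{lem:solve} applies to each fiber with a parameter $O(L)$ that is
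known beforehand. Each level consumes a constant factor of precision, and $O(L)$
bits suffice throughout. By~\eqref{eq:sign}, the same precision gives the sign of
$P_k$ at each sample of level $k$, hence its cell. It also gives the signs of the
$F_i$ and of the equation of the ball.

There are at most $m_2\cdots m_k=O(D_1/D_k)$ samples of level $k$ above $\alpha$. At
each of them, we substitute its last coordinate in the polynomials of level
$j\ge k$, in which the previous coordinates have already been substituted. These
polynomials have $O(D_j^{\,j-k+1})$ coefficients. This is $O(D_k)$, since
$D_k=D_j^{2^{j-k}}$ and $2^{j-k}\ge j-k+1$. All the numbers that occur are bounded
by $2^{O(L)}$. Solving the next fiber costs $\sO(m_{k+1}^2L)=\sO(D_kL)$. Each level
therefore costs $\sO(D_1L)$.
\end{proof}

\section{Adjacency detection near samples}\label{sec:adjacency}

Let $C$ be a cell and $v$ a sample in $\overline C$. We need the limit at $v$ of
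each section above $C$. By Theorem~\ref{th:cells}, these limits give the
restrictions of the sections to the whole cell of $v$. We read them at a point of
$C$ close to $v$. This point must not be too close, since the precision it requires
grows as it approaches $v$.

\subsection{Boxes}

Let $B_\alpha$ be an integer that is at least, and at most a constant times,
\begin{equation}\label{eq:B}
A_\alpha+\max_v\ w(v)\bigl(\Lambda(v)+S(v)\bigr),
\end{equation}
where $v$ runs over the samples above $\alpha$ of levels $1,\dots,n-1$.
Lemma~\ref{lem:samples} provides such an integer. Since
$\sum_\alpha\lambda(\alpha)\le\Lambda(Q_1)$, Lemma~\ref{lem:amortize} gives
\begin{equation}\label{eq:sumB}
\sum_\alpha B_\alpha=O(D_0h).
\end{equation}

Let $c$ be a large constant. For $v\in Z_k$ with first coordinate $\alpha$, define
\[
\ell(v)=\left\lceil\frac{(n+1-k)\,c\,B_\alpha}{w(v)}\right\rceil,
\qquad r(v)=2^{-\ell(v)}.
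\]
For a sample $v=(u,y)$, let $I(v)=[y-r(v),y+r(v)]$ and $U(v)=U(u)\times I(v)$,
starting from $U=\R^0$ at level $0$. The radii do not decrease from one coordinate
to the next, so $|p-v|\le r(v)$ for $p\in U(v)$.

\begin{Lemma}\label{lem:box}
For $c$ large enough, the following holds. Every sample $v$ of positive level
satisfies $r(v)\le\rho(v)/8$. Suppose that $v$ has level $k$, $1\le k<n$, and let
$p\in U(v)$. Then each complex root $\zeta$ of $q_v$ satisfies
$r(v,\zeta)\le\rho(v,\zeta)/8$, and $q_p$ has exactly $\mu(v,\zeta)$ roots, counted
with multiplicity, in the open disc of center $\zeta$ and radius $r(v,\zeta)/2$.
\end{Lemma}

\begin{proof}
Put $\mu=\mu(v,\zeta)$, $m=m_{k+1}$ and $b=B_\alpha/w(v)$. Then
$b\ge\Lambda(v)+S(v)$ and $\mu\le m=O(b)$. By~\eqref{eq:kappa},
\[
\mu\Bigl(3+\log\frac1{\rho(v,\zeta)}\Bigr)=O(b),
\]
whereas $\mu\,\ell(v,\zeta)\ge cb$. This proves the inequality on the radii at
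levels at least $2$. At level $1$, the same argument uses
$B_\alpha\ge\lambda(\alpha)+S(\alpha)$.

On the circle $|z-\zeta|=r(v,\zeta)/2$, factoring $q_v$ gives
\[
-\log|q_v(z)|\le\mu\,(\ell(v,\zeta)+1)+m+\Lambda(v)\le(n-k)\,cb+O(b).
\]
On the same circle, $(A_3)$ and~\eqref{eq:rootsize} bound the partial derivatives of
$Q_{k+1}$ by $2^{O(S(v))}$. Hence
\[
-\log|q_p(z)-q_v(z)|\ge\ell(v)-O(S(v))\ge(n+1-k)\,cb-O(b).
\]
The implied constants do not depend on $c$, so Rouch\'e's theorem applies for $c$
large.
\end{proof}

These discs are disjoint and contain all the roots of $q_p$. A disc with a nonreal
center misses the real axis, since $\bar\zeta$ is also a root.

\subsection{Probes}

We attach to each sample $v$ a finite subset of $U(v)$, whose points are the
\emph{probes} of $v$. The point of level $0$ is its own probe. Let $v=(u,y)$ and let
$p$ be a probe of $u$. Then $(p,t)$ is a probe of $v$ if it lies in a cell and
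\begin{itemize}
\itemsep1pt
\item either $t$ is a real root of $q_p$ in $I(v)$,
\item or $t$ is an endpoint of $I(v)$.
\end{itemize}

\begin{Theorem}\label{th:probes}
Let $v$ be a sample of level $k$, $1\le k<n$. A cell $C$ contains a probe of $v$ if
and only if $v\in\overline C$. If $p\in C$ is a probe of $v$ and $\xi$ is a section
above $C$, then the limit of $\xi$ at $v$ is the center of the disc of
Lemma~\ref{lem:box} that contains $\xi(p)$.
\end{Theorem}

\begin{proof}
We prove the first claim by induction, together with the following one: from each
probe $p\in C$ of $v$ starts a path in $C\cap U(v)$ that tends to $v$. The claim on
$\xi$ follows from the latter. Along the path, $\xi$ stays in a union of disjoint
discs, hence in one of them, and it tends to a root of $q_v$.

Both inductive claims are trivial at level $0$. Let $v=(u,y)$. A cell with $v$ in
its closure lies above a cell $C'$ with $u$ in its closure, and $C'$ contains a
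probe of $u$. Fix any probe $p\in C'$ of $u$, and its path $\gamma$. Along $\gamma$,
the sections above $C'$ with limit $y$ stay within $r(v)/2$ of $y$, and the other
sections stay outside $I(v)$. This follows from Lemma~\ref{lem:box}, or is immediate
if $u$ has level $0$.

Therefore the cells above $C'$ whose closure contains $v$ are exactly those that
meet $\{p\}\times I(v)$. If such a cell is a section, it contains a probe of the
first kind. If it is a sector, it contains a probe of the second kind, unless both
of its bounding sections meet $\{p\}\times I(v)$. In that case it contains a probe of
the first kind, by Rolle's theorem.

Above $\gamma$, the part of such a cell with last coordinate in $I(v)$ is a point or
a nonempty interval. It varies continuously, and its distance to $y$ tends to $0$.
So $\gamma$ lifts to a path in the cell that starts at any given probe above $p$,
stays in $U(v)$ and tends to $v$.
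\end{proof}

\begin{Lemma}\label{lem:probecost}
Given $O(B_\alpha)$ bits of $\alpha$, the limits in Theorem~\ref{th:probes} can be
computed for all the samples above $\alpha$ in $\sO(D_1B_\alpha)$ bit operations.
\end{Lemma}

\begin{proof}
We show that $S$, $\kappa$ and $\Lambda$ are $O(B_\alpha)$ at every probe. For $S$
this holds because a probe is within distance $1$ of its sample. By
Theorem~\ref{th:gap}, it remains to bound $\kappa$, which we do by induction. Let
$(p,t)$ be a probe of $v=(u,y)$, of level $k$.

Suppose that $t$ is a root of $q_p$. If $k=1$, then $t=\alpha$ and
$\kappa(\alpha)\le2\lambda(\alpha)$. If $k\ge2$, then
$\kappa(p,t)\le2\Lambda(p)=O(B_\alpha)$.

Suppose that $t=y\pm r(v)$. By Lemma~\ref{lem:box}, the $\mu(v)$ roots of $q_p$ near
$y$ are at distance at least $r(v)/2$ from $t$. A root near another root $y'$ of
$q_u$ is at distance at least $|y-y'|/2$ from $t$. Hence
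\[
\kappa(p,t)\le\mu(v)\,(\ell(v)+1)+\lambda(v)+m_k=O(B_\alpha),
\]
where we used $\mu(v)\le w(v)$.

Each pair formed by a sample and one of its probes gives at most $3m_k$ such pairs
at the next level $k$, and there are at most three pairs at level $1$. So there are
$O(D_1/D_k)$ pairs of level $k$. We recompute the samples with $O(B_\alpha)$ bits,
and treat the probes as the samples were treated in Lemma~\ref{lem:samples}, at the
same cost. A root of $q_p$ is either within $r(v)/2$ of $y$ or farther than $2r(v)$
from it, and $\ell(v)=O(B_\alpha)$. This precision thus assigns each root to its
disc and each probe to its cell.
\end{proof}

\section{Triangulation}\label{sec:triangulation}

\subsection{From adjacencies to a complex}

The last step is combinatorial. It follows the classical construction
\cite[Chapter 5]{BPR}. Some care is needed because new real roots may appear above
the boundary of a cell.

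\begin{Lemma}\label{lem:complex}
Suppose that the cells, and the restrictions of all sections to boundary cells, are
known. Then one can construct, in time quasi-linear in its size bound, a complex
$K_k$ in $\R^k$ with $O(D_0/D_k)$ simplices and the following properties.
\begin{enumerate}
\item[i.] There is a homeomorphism $\Phi_k$ of $\R^k$ that maps $|K_k|$ onto the
union of the cells of level $k$. Its $j$th coordinate depends only on
$x_1,\dots,x_j$, and is an increasing bijection of $\R$ as a function of $x_j$.
\item[ii.] Each open simplex is mapped into one cell, and one of its vertices is
mapped into the same cell.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K_0$ be a point and suppose that $K_k$ is built. Let $\theta$ be an open simplex
mapped into a cell $C$ with sections $\xi_1<\dots<\xi_e$. Let $\hat\xi_i$ be the
affine function on $\overline\theta$ whose value at a vertex $x$ is the rank of
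$\xi_i(\Phi_k(x))$ among the distinct real roots of $P_{k+1}(\Phi_k(x),\cdot)$. These
ranks are known from the restrictions. By~ii, $\hat\xi_1<\dots<\hat\xi_e$ on $\theta$.
By Theorem~\ref{th:cells}, each $\hat\xi_i$ restricts on a face of $\theta$ to one of
the functions attached to that face.

The graphs of these functions, and the bands between consecutive graphs, are
disjoint relatively open convex polytopes. The boundary of each is a union of
others. By increasing dimension, triangulate each polytope as the cone over its
boundary from the barycenter of its vertices. This defines $K_{k+1}$. Its vertices
have $O(\log d)$ bits.

A simplex of $K_{k+1}$ corresponds to a chain of incident polytopes, in which the
graphs precede the bands. Once the underlying simplices of $K_k$ are fixed, the
chain is determined by its last graph and its first band. These form an incident
pair, and there are $O(m_{k+1})$ such pairs. This gives the size bound.

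We now construct a continuous family of increasing bijections $g_x$ of $\R$ such that
\[
g_x(\hat\xi_i(x))=\xi_i(\Phi_k(x)).
\]
Suppose that it is defined on the boundary of $\theta$. Extend it to a continuous
family $g^0_x$ on $\overline\theta$, by radial convex combination with the identity
at the barycenter. For $x\in\theta$, let $\chi_x$ be the increasing piecewise affine
map that sends each $g^0_x(\hat\xi_i(x))$ to $\xi_i(\Phi_k(x))$ and has slope $1$
outside these points. Put $g_x=\chi_x\circ g^0_x$. As $x$ approaches the boundary
of $\theta$, the map $\chi_x$ tends uniformly to the identity, so the family is
continuous.

Outside $|K_k|$, extend the family by a retraction from a neighborhood of $|K_k|$
and a convex combination with the identity. Then
$\Phi_{k+1}(x,y)=(\Phi_k(x),g_x(y))$ maps graphs into sections and bands into
sectors, and it satisfies~i. Property~ii holds because each open simplex has the
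barycenter of its polytope as a vertex.
\end{proof}

\subsection{Algorithm for surfaces, curves and semi-algebraic sets}

Algorithm~\ref{algo:main} gathers the previous steps.

\begin{algorithm}[ht]
\caption{Triangulation by numerical lifting}\label{algo:main}
\begin{algorithmic}[1]
\Require Nonconstant polynomials $F_1,\dots,F_s\in\Z[x_1,\dots,x_n]$.
\Ensure A triangulation of the unit ball, with the signs of the $F_i$ on its simplices.
\State Change coordinates and compute the $P_k$ and $Q_k$
  \Comment{Lemma~\ref{lem:project}}\label{l:project}
\State Compute the roots of $Q_1$ with $O(D_0h)$ bits, and their multiplicities
  \Comment{$(R_3)$}\label{l:roots}
\For{each real root $\alpha$ of $Q_1$}
  \State Estimate $A_\alpha$ within a factor $2$\label{l:A}
  \State Compute the samples above $\alpha$, their cells and signs, and $B_\alpha$
    \Comment{Lemma~\ref{lem:samples}}\label{l:samples}
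  \State Compute the probes and the limits of the sections
    \Comment{Lemma~\ref{lem:probecost}}\label{l:probes}
\EndFor
\State Build $K_n$ \Comment{Lemma~\ref{lem:complex}}\label{l:complex}
\State \Return the simplices whose cells lie in the ball, with the signs of these cells
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness of Algorithm~\ref{algo:main}.}
Every cell contains a sample, so Line~\ref{l:samples} finds all the cells and their
signs. By Theorems~\ref{th:cells} and~\ref{th:probes}, Line~\ref{l:probes} finds all
the restrictions required by Lemma~\ref{lem:complex}. The ball is a closed union of
cells, so the returned simplices form a subcomplex that $\Phi_n$ maps onto it. For
$0\le t\le1$, the map $(1-t)\,\mathrm{id}+t\,\Phi_n$ has the triangular form of
Lemma~\ref{lem:complex}, and is therefore a homeomorphism. The unipotent change of
coordinates is also isotopic to the identity. Their composition is the homeomorphism
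of Theorem~\ref{th:main}.

\paragraph{Complexity of Algorithm~\ref{algo:main}.}
Line~\ref{l:project} costs $\sO(D_1^3h)$. The polynomial $Q_1$ has degree $O(D_1)$
and bitsize $O(D_1h)$, so Line~\ref{l:roots} has the same cost by $(R_3)$.
By~\eqref{eq:sumB}, it provides enough bits of each root for the later lines.

In Line~\ref{l:A}, we evaluate each difference of two roots of $Q_1$ with
$O(\log D_1)$ significant bits, doubling the number of bits read until this is
reached. By Lemma~\ref{lem:amortize}, the total cost is $\sO(D_0h)$.

By Lemmas~\ref{lem:samples} and~\ref{lem:probecost} and by~\eqref{eq:sumB},
Lines~\ref{l:samples} and~\ref{l:probes} cost in all
\[
\sum_\alpha\sO(D_1B_\alpha)=\sO(D_1D_0h)=\sO(D_1^3h).
\]
The complex has $O(D_0/D_n)=O(d^{2^n-1})$ simplices, and building it with its sign
vectors costs $\sO(D_0)$. Since
$D_1^3h=\sO\bigl(d^{\,3\cdot2^{n-1}-1}(d+\tau)\bigr)$, this proves
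Theorem~\ref{th:main} and Corollary~\ref{cor:space}. \qed

\end{document}
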